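\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\eu{{\rm e}}
\newcommand\Var{{\rm Var}}
\newcommand\cA{{\cal A}}
\newcommand\cN{{\cal N}}
\newcommand\fl[1]{\lfloor #1\rfloor}

\begin{document}

\begin{center}
\textbf{\LARGE The law of the iterated logarithm for last passage\\}
\medskip
\textbf{\LARGE percolation beyond solvable models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm

\begin{abstract}
Let $W_N$ be the directed last passage time from the origin to $\fl{Nv}$ in $\Z^d$, for
independent weights which are distributed as a convex function of a Gaussian variable and
have an exponential moment. Denote by $a$ the time constant and by $J$ the rate function of the
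upper large deviations. We prove that
$$
\limsup_{N\to\infty}\frac{W_N-aN}{N\,J^{-1}(N^{-1}\log\log N)}\,=\,1
$$
almost surely, provided the variance of $W_N$ is not $N^{o(1)}$. In the plane this proviso is
verified at almost every slope of the limit shape. This gives a sharp law of the iterated
logarithm, free of unproved hypotheses, for an infinite-dimensional family of models with no
known exact solution. The proof shows that, along a set of scales of positive upper density, $J$
describes the upper tail down to the order of the standard deviation. For exponential weights,
the constant $(3/4)^{2/3}$ predicted by Ledoux is recovered from Johansson's rate function alone.
\end{abstract}

\section{Introduction and main results}

Attach independent and identically distributed weights $X_z$ to the sites of $\Z^d$, $d\geq2$.
For $x\leq y$ coordinatewise, the directed last passage time is
$$
T(x,y)\,=\,\max_\pi\sum_{z\in\pi\setminus\{x\}}X_z ,
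$$
where $\pi$ runs over the nearest neighbour paths from $x$ to $y$ with nondecreasing
coordinates. Under mild moment assumptions, the shape function
$g(x)=\lim_n n^{-1}\,\E\,T(0,\fl{nx})$ is concave, homogeneous and continuous on $\R_+^d$
\cite{M04}. Fix a direction $v\in(0,\infty)^d$, and put $W_N=T(0,\fl{Nv})$ and $a=g(v)$.

When $d=2$ and the weights are exponential or geometric, K.~Johansson \cite{J00} showed that
$(W_N-aN)/bN^{1/3}$ has a Tracy--Widom limit, for an explicit $b>0$. M.~Ledoux \cite{L18} found
that the largest values of this sequence are almost surely of order $(\log\log N)^{2/3}$, and
conjectured that
\begin{equation}\label{eq.ledoux}
\limsup_{N\to\infty}\frac{W_N-aN}{bN^{1/3}(\log\log N)^{2/3}}\,=\,\Big(\frac34\Big)^{2/3}.
\end{equation}
What was missing was a sharp lower bound on the probability of moderate deviations. For
exponential weights, J.~Baslingker, R.~Basu, S.~Bhattacharjee and M.~Krishnapur \cite{BBBK24}
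obtained this bound from tridiagonal matrix models. They proved \eqref{eq.ledoux} on the diagonal,
together with its counterpart for the liminf, whose order had been identified in \cite{BGHK21}.
Laws of the same kind hold for the KPZ equation and the KPZ fixed point \cite{DG21,DGL22}.

All these results rest on exact solvability. For other weights even the order of magnitude of
$W_N-aN$ is an open problem, and we know of no law of the iterated logarithm, sharp or not. The
purpose of this paper is to show that a sharp law can be proved without knowing this order of
magnitude, because the normalization is dictated by the large deviation rate function.

We assume throughout that the weights are \emph{convex Gaussian}:
\begin{equation}\label{eq.class}
X_z=\varphi(Z_z),\qquad \E\,\eu^{\theta X_z}<\infty\ \text{ for some }\theta>0,
\end{equation}
where the $Z_z$ are independent standard normal variables and $\varphi$ is convex, nondecreasing
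and not constant. By Ehrhard's inequality \cite{E83}, any nonconstant convex function of a Gaussian
vector has the law of some such $\varphi(Z)$. The class contains the normal and exponential laws and all Gamma
laws \cite{vZ64}, and is stable under sums and maxima of independent variables.

Superadditivity provides the limits
$$
\lambda(\theta)=\lim_{N\to\infty}\frac1N\log\E\,\eu^{\theta(W_N-aN)},\qquad
J(\varepsilon)=-\lim_{N\to\infty}\frac1N\log\PP\big(W_N\geq(a+\varepsilon)N\big),
$$
which are related by $J(\varepsilon)=\sup_{\theta\geq0}\,(\theta\varepsilon-\lambda(\theta))$.
Only this last formula is used below, and it may be taken as the definition of $J$. Under
\eqref{eq.class}, $J$ is an increasing bijection of $[0,\infty)$. Set
$$
b_N\,=\,N\,J^{-1}\Big(\frac{\log\log N}{N}\Big),\qquad
\chi\,=\,\limsup_{N\to\infty}\frac{\log\Var(W_N)}{2\log N}\,.
$$

\begin{theorem}\label{thm.lil}
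Let $d\geq2$ and $v\in(0,\infty)^d$. If $\chi>0$, then almost surely
\begin{equation}\label{eq.lil}
\limsup_{N\to\infty}\frac{W_N-aN}{b_N}\,=\,1 .
\end{equation}
Whatever the value of $\chi$, the limsup is almost surely at most $1$.
\end{theorem}

Neither the curvature nor the differentiability of $g$ is assumed, and the fluctuation exponent is
not required to exist as a limit. In the plane the condition $\chi>0$ can be checked. Let
$$
\Delta(t)\,=\,2g(v)-g(v_1+t,v_2-t)-g(v_1-t,v_2+t).
$$

\begin{theorem}\label{thm.plane}
Let $d=2$. If there is $q\geq1$ such that $\Delta(t)\geq t^q$ along some sequence $t\downarrow0$, then
$\chi\geq1/(2q+1)$, and \eqref{eq.lil} holds. In particular, for every law satisfying
\eqref{eq.class} and Lebesgue almost every slope $\zeta\in\R$, the function
$t\mapsto g(t,1-t)-\zeta t$ has a unique maximizer $t_\zeta\in(0,1)$, and \eqref{eq.lil} holds in the
direction $v=(t_\zeta,1-t_\zeta)$.
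\end{theorem}

Thus a planar direction can escape the law only if the limit shape is flat there to infinite
order. The third result describes the link between $J$ and the typical fluctuations that lies behind
\eqref{eq.lil}.

\begin{theorem}\label{thm.md}
Let $d\geq2$ and $v\in(0,\infty)^d$.

{\rm(i)} $\displaystyle\limsup_{\varepsilon\to0}\frac{\log J(\varepsilon)}{\log\varepsilon}=\frac1{1-\chi}$.

{\rm(ii)} Assume that $J(t\varepsilon)\leq Ct^\eta J(\varepsilon)$ for some $\eta>1$, some $C$, and all
$t,\varepsilon\in(0,1]$. Then, for large $N$, the standard deviation of $W_N$ lies between two
constant multiples of $NJ^{-1}(1/N)$. Moreover there are $\varepsilon_0,L_0,C'>0$ such that, whenever
$\varepsilon\leq\varepsilon_0$ and $L=NJ(\varepsilon)\geq L_0$,
$$
\eu^{-L-C'L^{3/4}\log L}\,\leq\,\PP\big(W_N\geq(a+\varepsilon)N\big)\,\leq\,C'\eu^{-L}.
$$
\end{theorem}

If $J(\varepsilon)\sim A\varepsilon^\eta$ as $\varepsilon\to0$ with $\eta>1$, all three conclusions of
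Theorem~\ref{thm.md} apply, and \eqref{eq.lil} reads
$$
\limsup_{N\to\infty}\frac{W_N-aN}{N^{\chi}(\log\log N)^{1-\chi}}\,=\,A^{-1/\eta},
\qquad\chi=1-\frac1\eta\,.
$$
For sums of independent variables, where $\eta=2$, this is the form of the Hartman--Wintner law.
For planar exponential weights, $\eta=3/2$ and $A=4/(3b^{3/2})$ by \cite{J00}, and we recover
\eqref{eq.ledoux}, as well as the moderate deviation bound, with no input beyond the rate function.
For any other planar law in the class, the predicted $N^{1/3}(\log\log N)^{2/3}$ behaviour is
reduced to the asymptotics $J(\varepsilon)\sim A\varepsilon^{3/2}$.

We do not prove these asymptotics. Nor do we establish $\chi>0$ for $d\geq3$ or in infinitely flat
planar directions. Bounded and geometric weights fall outside \eqref{eq.class}, and the liminf is
not considered.

Several works are close to Theorem~\ref{thm.md}. Under unproved concentration and curvature
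assumptions, S.~Ganguly and M.~Hegde \cite{GH23} derive the tail exponents of planar last passage
times, with unspecified constants in the exponential. For first passage percolation with bounded
weights, W.-K.~Lam and S.~Nakajima \cite{LN25} identify, again conditionally, the exponent
$1/(1-\chi)$ in moderate deviations and in the rate function. R.~Basu, V.~Sidoravicius and A.~Sly
\cite{BSS23} prove concentration at the scale of the standard deviation for rotationally invariant
planar first passage models, by an induction on scales which also starts from a polynomial lower
bound on the variance. The constant in \eqref{eq.lil} requires more than such bounds, namely the
logarithm of the tail up to a factor $1+o(1)$ when this logarithm is as small as $\log\log N$.

The blocking scheme of the proof is that of \cite{L18}, and the normalization is reminiscent of the
universal one of M.~Klass \cite{K76}. The main work is to show that the exponential moments of $W_N$
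reach their limiting growth rate as soon as $N$ exceeds a correlation length. We cut paths into
pieces and reassemble them, following H.~Kesten \cite{K86} and K.~Alexander \cite{A97}. Carried out on
the lattice, this loses a factor $\log N$, which is too much here. We use instead cells shaped by $g$
itself, and the loss becomes the logarithm of a ratio of two scales. Joining the cells costs a mean
passage time at the lower scale, and this cost is controlled by the following theorem of W.-K.~Chen
\cite[Theorem~1]{C23}, which for $\theta>0$ goes back to \cite{AC15}: if $f$ is convex on $\R^n$ and
$Z$ is a standard Gaussian vector, then
\begin{equation}\label{eq.chen}
\theta\,\longmapsto\,\theta^{-1}\log\E\,\eu^{\theta f(Z)},\quad\text{extended by }\E f(Z)\text{ at }0,
\quad\text{is convex on }[0,\infty).
\end{equation}
It is stated in \cite{C23} when all exponential moments are finite. Approximating $f$ from below by
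convex Lipschitz functions extends it to the general case, the value $+\infty$ being allowed.
Finally, Theorem~\ref{thm.plane} combines our estimates with an argument of C.~Newman and M.~Piza
\cite{NP95}.

\section{Proofs}

We begin with notation and with the consequences of superadditivity and of \eqref{eq.chen}. Here
$\N=\{0,1,\ldots\}$, $|x|$ is the $\ell^1$ norm, and $\tau(x)=\sum_ix_i/\sum_iv_i$ is called the
\emph{level} of $x$. Constants $c,C>0$ may change from line to line. They depend only on $d$, $v$, the law
of the weights and, from Lemma~\ref{lem.mean} on, on the parameters $\alpha$ and $C_0$.

Choose $h\in\R^d$ such that $g(x)\leq h\cdot x$ on $\R_+^d$, with equality at $v$. Put
$$
S(x,y)=T(x,y)-h\cdot(y-x),\qquad S(x)=S(0,x),\qquad G(x)=h\cdot x-g(x)\geq0,
$$
with $G=+\infty$ outside $\R_+^d$. Then $|W_N-aN-S(\fl{Nv})|\leq C$ and $\E|S(x)|\leq C|x|$. We have
$S(x,y)+S(y,z)\leq S(x,z)$, and $S(x,y)$ only involves weights with level in $(\tau(x),\tau(y)]$. Let
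$$
F_\theta(x)=\theta^{-1}\log\E\,\eu^{\theta S(x)},\qquad F_0(x)=\E\,S(x),\qquad
g_\theta(x)=\lim_{n\to\infty}n^{-1}F_\theta(\fl{nx}),\qquad\kappa(\theta)=g_\theta(v),
$$
so that $g_0=-G$ and $\lambda(\theta)=\theta\kappa(\theta)$. These quantities are nondecreasing in
$\theta$, and finite as soon as $\E\,\eu^{\theta X_z}$ is. Both $F_\theta$ and $g_\theta$ are
superadditive, $g_\theta$ is homogeneous, and $F_\theta\leq g_\theta$ on $\N^d$. Since
$g_\theta(x)\geq-G(x)\geq-C|x|$,
\begin{equation}\label{eq.round}
F_\theta(x)\,\leq\,g_\theta(x)\,\leq\,n\kappa(\theta)+C|nv-x|\qquad\text{for }x\in\N^d,\ x\leq nv .
\end{equation}
As $S(x)$ is a convex function of $(Z_z)$, \eqref{eq.chen} shows that $F_\theta(x)$ and $g_\theta(x)$
are convex in $\theta$. The derivative of $F_\theta(x)$ at $\theta=0$ is $\frac12\Var\,S(x)$. Hence
\begin{equation}\label{eq.convex}
F_0\geq2F_\theta-F_{2\theta},\qquad 2g_\theta\leq g_{2\theta}-G,\qquad
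F_\theta(x)\geq F_0(x)+\tfrac\theta2\Var\,S(x).
\end{equation}

The function $\kappa$ is convex, finite near $0$ and vanishes at $0$. It tends to infinity because the
weights are unbounded above. Define
$$
b(N,L)\,=\,\inf_{\theta>0}\Big(N\kappa(\theta)+\frac L\theta\Big)\,=\,NJ^{-1}\Big(\frac LN\Big),
\qquad\sigma(n)=b(n,1).
$$
The function $b$ is nondecreasing in each variable and homogeneous, so that $b(N,L)=L\sigma(N/L)$, and
$b_N=b(N,\log\log N)$. We have $\sigma(1)>0$, and replacing $\theta$ by $\theta/\sqrt2$ gives
$\sigma(2n)\leq\sqrt2\,\sigma(n)$. If $\sigma(n)\leq s$, some $\theta$ satisfies
$n\kappa(\theta)+1/\theta\leq2s$. Therefore
\begin{equation}\label{eq.kappa}
\sigma(n)\leq s\quad\Longrightarrow\quad\kappa\Big(\frac1{2s}\Big)\leq\frac{2s}n\,.
\end{equation}

The first lemma replaces the maximal inequality of \cite{L18}, and needs no lower bound on any
probability.

\begin{lemma}\label{lem.max}
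For all $N\geq1$ and $L>0$,
$$
\PP\Big(\max_{1\leq n\leq N}(W_n-an)>b(N,L)+C\Big)\,\leq\,\eu^{-L}.
$$
\end{lemma}

\begin{proof}
Let $p$ be the probability that $S(\fl{nv})\geq t$ for some integer $n\in[1,N]$. That $n$ is the first
such integer depends only on the weights up to the level of $\fl{nv}$. Start afresh from this site and repeat,
$k$ times in all. With probability at least $p^k$, we reach a site
$x=\fl{n_1v}+\cdots+\fl{n_kv}$, $n_i\leq N$, with $S(x)\geq kt$. There are at most $(CkN)^d$ sites of this
form, and $F_\theta(x)\leq k(N\kappa(\theta)+C)$ for each of them by \eqref{eq.round}. Thus
$$
p^k\,\leq\,(CkN)^d\,\eu^{k\theta(N\kappa(\theta)+C-t)}.
$$
Take $k$-th roots, let $k\to\infty$, and optimize in $\theta$.
\end{proof}

We now describe the cells. Write $x^\perp=x-\tau(x)v$, $\bar x=\tau(x)v-x^\perp$ and
$$
\Gamma(x)\,=\,G(x)+G(\bar x).
$$
The functions $G$ and $\Gamma$ are convex, positively homogeneous, and vanish on the ray through $v$.
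They are therefore subadditive, and do not increase when a positive multiple of $v$ is added to $x$. If
$\Gamma(x)<\infty$, then $g_\theta(x)+g_\theta(\bar x)\leq2\tau(x)\kappa(\theta)$ and
$g_\theta(\bar x)\geq-\Gamma(x)$, so that
\begin{equation}\label{eq.gtheta}
-\Gamma(x)\,\leq\,g_\theta(x)\,\leq\,2\tau(x)\kappa(\theta)+\Gamma(x).
\end{equation}
For $n,H>0$, let $\|\cdot\|_{n,H}$ be the norm whose unit ball is the symmetric convex body
$$
B(n,H)\,=\,\big\{x\in\R^d\,;\ -n\leq\tau(x)\leq n,\ \Gamma(nv+x^\perp)\leq H\big\}.
$$
This body increases with $n$ and with $H$, and $B(tn,tH)=tB(n,H)$. Consequently
\begin{equation}\label{eq.norms}
\|x\|_{n,H}\leq\max\Big(\frac mn,\frac sH\Big)\|x\|_{m,s},\qquad\text{and}\qquad
\Gamma(x)\leq tH\ \text{ if }\ \tau(x)\geq tn,\ \|x^\perp\|_{n,H}\leq t .
\end{equation}
As $G$ is Lipschitz near $v$, there is $n_0\geq1$ such that $B(n,H)\supset[-1,1]^d$ whenever
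$n,H\geq n_0$. For such $n,H$, let
$$
\cA(n,H)=\big\{x\in\Z^d\,;\ \|x-5nv\|_{n,H}\leq2\big\},\qquad
D(n,H)=\max_{x\in\cA(n,H)}\big(-F_0(x)\big).
$$
Every $x\in\cA(n,H)$ has $3n\leq\tau(x)\leq7n$ and $\Gamma(x)\leq2H$. In particular $x\in\N^d$, and
$0\leq D(n,H)\leq Cn$. If $p\geq1$ is an integer and $x\in\Z^d$, then
\begin{equation}\label{eq.join}
\|x-5pnv\|_{n,H}\leq p\quad\Longrightarrow\quad x\in\N^d\ \text{ and }\ F_0(x)\geq-pD(n,H),
\end{equation}
because $x$ is then the sum of the $p$ elements $\fl{ix/p}-\fl{(i-1)x/p}$ of $\cA(n,H)$.

Suppose that $\sigma(m)\leq s$ and $x\in\cA(m,s)$. By Jensen's inequality and \eqref{eq.gtheta},
$$
\E\,S(x)_+\,\leq\,\theta^{-1}\log\big(1+\eu^{\theta F_\theta(x)}\big)\,\leq\,
\theta^{-1}+14m\kappa(\theta)+2s
$$
for every $\theta>0$, whence $\E\,S(x)_+\leq16s$. With $\rho=2D(m,s)+32s$, it follows that
\begin{equation}\label{eq.median}
\E|S(x)|\leq D(m,s)+32s,\qquad\PP\big(S(x)\geq-\rho\big)\geq\tfrac12 .
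\end{equation}

The next lemma says that a path cannot leave many boxes sideways without paying for it. It is our
substitute for a curvature assumption.

\begin{lemma}\label{lem.zigzag}
If $z_1,\ldots,z_k\in\R_+^d$ and $w=z_1+\cdots+z_k$, then
$$
\sum_{i=1}^k\|z_i\|_{n,H}\,\leq\,4d\bigg(\frac{\tau(w)}n+\frac{\Gamma(w)+\sum_iG(z_i)}H\bigg).
$$
\end{lemma}

\begin{proof}
Let $t$ be twice the quantity in parentheses, which we may assume finite. Let $y$ be the sum of
some of the $z_i$, and $y'=(w-y)+\bar w$. Then $y+y'=2\tau(w)v$, the levels of $y$ and $y'$ lie in
$[0,tn]$, and $G(y)+G(y')\leq tH$ by subadditivity. Adding multiples of $v$ to $y$ and $y'$ gives
$\Gamma(tnv+y^\perp)\leq tH$, so that $\|y\|_{n,H}\leq t$. By Auerbach's lemma there are linear forms
$f_1,\ldots,f_d$ of norm one with $\|\cdot\|_{n,H}\leq\sum_j|f_j|$. Splitting the $z_i$ according to the
sign of $f_j(z_i)$ shows that $\sum_i|f_j(z_i)|\leq2t$ for each $j$.
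\end{proof}

We come to the coarse-graining step. It produces a site $z$ near a prescribed vector $u$ at which
$F_\theta$ almost attains $g_\theta(u)$. The parameter $\nu$ will bound the number of pieces of a path,
and $r$ the loss per piece.

\begin{lemma}\label{lem.coarse}
There are $c_0,C_1>0$, depending only on $d$, with the following property. Let $m,s\geq n_0$ satisfy
$\sigma(m)\leq s$. Let $K\geq1$, $\delta\in[1/K,1]$, $n=Km$, $H=s/\delta$ and $\theta>0$. Set
$$
r\,=\,D(m,s)+s+\theta^{-1}\log K,
$$
and assume that $r+m\kappa(2\theta)\leq c_0H$. Given $u\in\R^d$ with $\Gamma(u)<\infty$, put
$$
\nu\,=\,\frac{\tau(u)}n+\frac{\Gamma(u)+\tau(u)\kappa(2\theta)}H\,.
$$
Then there is $z\in\N^d$ such that
$$
\|z-u\|_{n,H}\leq C_1(1+\delta\nu),\qquad
F_\theta(z)\geq g_\theta(u)-C_1\big(\nu r+H+n\kappa(\theta)\big).
$$
\end{lemma}

\begin{proof}
In this proof, constants depend only on $d$, and $\|\cdot\|=\|\cdot\|_{n,H}$. The assumption implies
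$1/K\leq\delta\leq c_0$, and we take $c_0\leq1/28$. By \eqref{eq.norms},
$\|\cdot\|\leq\delta\|\cdot\|_{m,s}$ and $\|\cdot\|_{m,s}\leq K\|\cdot\|$.

Let $Q=B(m,s)\cap\Z^d$. Let $\cN$ be a maximal subset of $3B(n,H)\cap\Z^d$ whose points are at mutual
distance greater than $1$ for $\|\cdot\|_{m,s}$. Then $\cN+Q$ contains $3B(n,H)\cap\Z^d$, and
$\#\cN\leq(7K)^d$ by comparison of volumes. For $y\in\cN$, let
$$
M_y\,=\,\max\big\{S(q,y+q')\,;\ q,q'\in Q,\ q\leq y+q'\big\},
$$
and discard those $y$ for which there is no such pair. Put $\xi=\fl{5mv}$ and $z_y=y+2\xi$. Note that
$\xi\pm q\in\cA(m,s)$ for all $q\in Q$, so that $z_y\in\N^d$.

\medskip\noindent\emph{Step 1: from cells to points.} We claim that, with $\rho$ as in \eqref{eq.median},
\begin{equation}\label{eq.cell}
\E\,\eu^{\theta M_y}\,\leq\,4\,\eu^{\theta(F_\theta(z_y)+2\rho)}.
\end{equation}
Order $Q$ by increasing level. On the event $\{M_y\geq t\}$, select the first $q'$ such that
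$S(q,y+q')\geq t$ for some $q\in Q$. The selection of $q'$ depends only on the weights up to the level of
$y+q'$, and is thus independent of $S(y+q',y+\xi)$. By \eqref{eq.median}, with probability at least
$\frac12\PP(M_y\geq t)$ some $q\in Q$ satisfies $S(q,y+\xi)\geq t-\rho$. Select now the last such $q$.
This selection depends only on the weights strictly above the level of $q$, and is independent of
$S(-\xi,q)$. Hence
$$
\PP\big(S(-\xi,y+\xi)\geq t-2\rho\big)\,\geq\,\tfrac14\,\PP(M_y\geq t)
$$
for every real $t$, and \eqref{eq.cell} follows by integration.

\medskip\noindent\emph{Step 2: cutting a long path.} Let $x\in\N^d$, $x\neq0$. On an optimal path from
$x_0=0$ to $x$, let $x_i$ be the first site after $x_{i-1}$ with $\|x_i-x_{i-1}\|\geq1$, or $x$ if there is
none. The sequence ends at $x_p=x$, with $p\leq|x|$, and $\|x_i-x_{i-1}\|\leq2$ for all $i$. We may thus choose
successively $y_1,\ldots,y_p\in\cN$ such that $x_i$ belongs to the cell $Q_i=y_1+\cdots+y_i+Q$. We also
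set $Q_0=Q$. The sequence $(y_1,\ldots,y_p)$ satisfies
$$
p\leq|x|,\qquad y_1+\cdots+y_p\in x+Q,\qquad\|y_i\|\geq1-2\delta\ \text{ for }i<p .
$$
Call any sequence in $\cN$ with these properties an itinerary.

Fix an itinerary and integers $j_1,\ldots,j_p$. The probability that there exist sites
$x_0\leq\cdots\leq x_p$ with $x_i\in Q_i$ and $\theta S(x_{i-1},x_i)\geq j_i$ for all $i$ is at most
$\prod_i\PP(\theta M_{y_i}\geq j_i)$. Indeed, let $t_0=-\infty$. Let $t_i$ be the lowest level of a site
$x''\in Q_i$ such that $\theta S(x',x'')\geq j_i$ for some $x'\in Q_{i-1}$ with $x'\leq x''$ and
$\tau(x')\geq t_{i-1}$. The $t_i$ are stopping times when the weights are revealed level by level. The event
in question forces $t_p<\infty$. Given the weights up to level $t_{i-1}<\infty$, the probability that
$t_i<\infty$ is at most $\PP(\theta M_{y_i}\geq j_i)$.

Apply this with $j_i=\fl{\theta S(x_{i-1},x_i)}$ and sum over all possibilities. Since
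$\sum_{j\in\Z}\eu^{j+1}\PP(Y\geq j)\leq5\,\E\,\eu^Y$ for any random variable $Y$, \eqref{eq.cell} yields
$$
\E\,\eu^{\theta S(x)}\,\leq\,\sum_{\rm itineraries}\ \prod_{i=1}^p5\,\E\,\eu^{\theta M_{y_i}}
\,\leq\,\sum_{\rm itineraries}\ \prod_{i=1}^p\frac{\eu^{\theta(F_\theta(z_{y_i})+r')}}{2\,\#\cN}\,,
$$
where $r'=2\rho+\theta^{-1}\log(40\,\#\cN)\leq Cr$. There are at most $(\#\cN)^p$ itineraries of length $p$.
Therefore some itinerary satisfies $F_\theta(x)\leq\sum_i(F_\theta(z_{y_i})+r')$.

Take $x=\fl{tu}$, divide by $t$ the number of occurrences of each $y$ in this itinerary, and let
$t\to\infty$ along a subsequence. We obtain numbers $\omega_y\geq0$, vanishing unless
$\|y\|\geq1-2\delta$, such that, with $\omega=\sum_y\omega_y$,
\begin{equation}\label{eq.mix}
\sum_y\omega_y\,y=u,\qquad g_\theta(u)\leq\sum_y\omega_yF_\theta(z_y)+\omega r' .
\end{equation}
By Carath\'eodory's theorem for cones, applied to the vectors $(y,1,F_\theta(z_y))\in\R^{d+2}$, we may
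assume that at most $d+2$ of the $\omega_y$ are nonzero.

\medskip\noindent\emph{Step 3: the number of pieces.} Let $w=\sum_y\omega_yz_y=u+2\omega\xi$. As
$\xi\in\cA(m,s)$,
$$
\tau(w)\leq\tau(u)+14\omega m,\qquad\Gamma(w)\leq\Gamma(u)+4\omega s .
$$
By \eqref{eq.mix}, the second inequality in \eqref{eq.convex}, and superadditivity of $g_{2\theta}$,
$$
2g_\theta(u)\,\leq\,g_{2\theta}(w)-\sum_y\omega_yG(z_y)+2\omega r' .
$$
Together with \eqref{eq.gtheta}, this gives
$$
\sum_y\omega_yG(z_y)\,\leq\,2\Gamma(u)+2\tau(w)\kappa(2\theta)+\Gamma(w)+2\omega r' .
$$
Since $\|\xi\|\leq6\delta$, we have $\|z_y\|\geq1-14\delta\geq\frac12$ whenever $\omega_y>0$.
Lemma~\ref{lem.zigzag}, applied to the vectors $\omega_yz_y$, then shows that
$$
\omega\,\leq\,C\nu+C\omega\Big(\frac mn+\frac{r+m\kappa(2\theta)}H\Big)\,\leq\,C\nu+2Cc_0\,\omega .
$$
If $c_0$ is small enough, we conclude that $\omega\leq C\nu$.

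\medskip\noindent\emph{Step 4: reassembling.} Let $z=\sum_y\fl{\omega_y}z_y$. Then
$\|z-u\|\leq12\delta\omega+3(d+2)$. As $\|z_y\|\leq4$, \eqref{eq.gtheta} and \eqref{eq.norms} give
$$
F_\theta(z_y)\,\leq\,g_\theta(z_y+4nv)\,\leq\,16n\kappa(\theta)+4H .
$$
By superadditivity and \eqref{eq.mix},
$$
F_\theta(z)\,\geq\,\sum_y\fl{\omega_y}F_\theta(z_y)\,\geq\,
g_\theta(u)-\omega r'-(d+2)\big(16n\kappa(\theta)+4H\big),
$$
and the lemma is proved.
\end{proof}

Lemma~\ref{lem.coarse} will be used twice. The first application bounds the joining cost $D$ in terms of
$\sigma$, with no logarithmic loss. For $\alpha\in(0,1)$, fix $m_0\geq n_0$ such that
$\sigma(1)m_0^\alpha\geq n_0$.

\begin{lemma}\label{lem.mean}
Let $\alpha\in(0,1)$ and $s(m)=s_1m^\alpha$, and suppose that $\sigma(m)\leq s(m)$ for all real
$m\in[1,\ell]$. Then, with $C$ independent of $s_1$ and $\ell$,
$$
D(m,s(m))\,\leq\,Cs(m),\qquad m_0\leq m\leq\ell .
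$$
Moreover $\E|S(\fl{Nv})|\leq Cs(N)$ and $\Var(W_N)\leq Cs(N)^2$ for $5m_0\leq N\leq\ell$.
\end{lemma}

\begin{proof}
Note that $s_1\geq\sigma(1)$. Let $R$ be the supremum of $D(m,s(m))/s(m)$ over $[m_0,\ell]$, which is
finite, and choose $N$ in this interval with $D(N,s(N))\geq Rs(N)/2$. Since $D(N,s(N))\leq CN$, we have
$N\geq cR$. Fix an integer $p\geq2C_1$, and then $k$ such that $k^\alpha\geq8p$. We shall reach a
contradiction if $R$ is large. The symbols $o$ and $O$ refer to $R\to\infty$, and are uniform in $s_1$ and $\ell$.

We apply Lemma~\ref{lem.coarse} with
$$
n=N/k,\qquad H=s(n),\qquad m=\max(m_0,\,nR^{-2/\alpha}),\qquad s=s(m),\qquad\theta=(\log R)^2/H .
$$
Here $cR\leq K\leq R^{2/\alpha}$ and $\delta=K^{-\alpha}=O(R^{-\alpha})$. If $m>m_0$, then
$D(m,s)\leq R\delta H=H/R$. If $m=m_0$, then $D(m,s)\leq C$, while $H\geq cR^\alpha$. Also
$\theta^{-1}\log K=O(H/\log R)$. Thus $r=o(H)$ in both cases. Next, let $\Lambda=(2\log R)^{2/\alpha}$. Then
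$n/\Lambda\geq1$ and $s(n/\Lambda)=1/(4\theta)$, so that \eqref{eq.kappa} yields
$$
n\kappa(2\theta)\,\leq\,\Lambda H .
$$
In particular $m\kappa(2\theta)\leq\Lambda H/K=o(H)$, and the assumption of Lemma~\ref{lem.coarse} holds.

Let $x\in\cA(N,s(N))$ and $u=x-5pnv$. Since $5pn\leq N$, we have $2N\leq\tau(u)\leq7N$, and
$\Gamma(u)\leq2s(N)\leq2kH$ by \eqref{eq.norms}. Hence $\nu=O(\Lambda)$ and $\delta\nu\leq1$. The site $z$
given by Lemma~\ref{lem.coarse} satisfies $\|z-u\|_{n,H}\leq p$, so \eqref{eq.join} applies to $x-z$. Using
$g_\theta(u)\geq-\Gamma(u)$,
$$
F_\theta(x)\,\geq\,F_\theta(z)+F_0(x-z)\,\geq\,-C\Lambda H-pRH .
$$
On the other hand, $F_{2\theta}(x)\leq14N\kappa(2\theta)+2s(N)\leq C\Lambda H$ by \eqref{eq.gtheta}. The first
inequality in \eqref{eq.convex} now gives $-F_0(x)\leq(C\Lambda+2pR)H$. Taking the maximum over $x$,
$$
4pRH\,\leq\,\tfrac12Rk^\alpha H\,\leq\,D(N,s(N))\,\leq\,(C\Lambda+2pR)H .
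$$
So $R\leq C(\log R)^{2/\alpha}$, which is impossible for large $R$. This proves the first assertion.

As $\fl{Nv}\in\cA(N/5,s(N/5))$, the bound on $\E|S(\fl{Nv})|$ follows from \eqref{eq.median}. The bound on
the variance follows from the third inequality in \eqref{eq.convex} at $\theta=1/(2s(N))$, together with
\eqref{eq.round} and \eqref{eq.kappa}.
\end{proof}

Given $\alpha\in(0,1)$ and $C_0\geq1$, say that a scale $\ell\geq1$ is \emph{regular} if
$$
\sigma(m)\,\leq\,C_0\,\sigma(\ell)\,(m/\ell)^\alpha\qquad\text{for all }m\in[1,\ell].
$$
Lemma~\ref{lem.mean} then applies, with $s(m)$ equal to the right-hand side. The second application of
Lemma~\ref{lem.coarse} is the sharp lower bound on the upper tail.

\begin{lemma}\label{lem.tail}
There are $\ell_0$ and $L_0$ such that, for every regular $\ell\geq\ell_0$ and every $L\geq L_0$,
$$
\PP\Big(S(\fl{L\ell v})\geq(L+L^{3/4})\,\sigma(\ell)\Big)\,\geq\,\exp\big(-L-CL^{3/4}\log L\big).
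$$
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(\ell)$. By regularity and \eqref{eq.kappa} at the scale $\ell(16C_0)^{-1/\alpha}$,
\begin{equation}\label{eq.doubling}
\ell\,\kappa(8/\sigma)\,\leq\,C\sigma .
\end{equation}
We first show that, for all large $M$ and all $\theta\in[1/(8\sigma),4/\sigma]$,
\begin{equation}\label{eq.moment}
\big|F_\theta(\fl{M\ell v})-M\ell\kappa(\theta)\big|\,\leq\,C\sigma\sqrt M\log M .
\end{equation}
The upper bound on $F_\theta$ is \eqref{eq.round}. For the lower bound, use Lemma~\ref{lem.coarse} with $m=\ell$,
$s=C_0\sigma$ and $K=1/\delta=\sqrt M$. Lemma~\ref{lem.mean} gives $r\leq C\sigma\log M$. With
\eqref{eq.doubling}, the assumption is satisfied for large $M$. For $u=tv$ with $0<t\leq M\ell$, we have
$\nu\leq C\sqrt M$, and so $\|z-tv\|_{\ell,s}=K\|z-tv\|_{n,H}\leq C_2\sqrt M$, where $C_2$ does not depend on
$t$. Take $p=\lceil C_2\sqrt M\rceil+1$ and $t=(M-5p)\ell$. Then \eqref{eq.join} applies to $\fl{M\ell v}-z$
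at the scale $(\ell,s)$, and
$$
F_\theta(\fl{M\ell v})\,\geq\,F_\theta(z)-pD(\ell,s)\,\geq\,(M-5p)\ell\kappa(\theta)-C\sigma\sqrt M\log M .
$$
In view of \eqref{eq.doubling}, this proves \eqref{eq.moment}.

We pass from moments to tails by Cram\'er's change of measure over $k=\lceil\sqrt L\rceil$ blocks. Let
$M=L/k$, $Y=S(\fl{M\ell v})/\sigma$, $\psi(t)=\log\E\,\eu^{tY}$ and $\Psi(t)=\ell\lambda(t/\sigma)$. By
\eqref{eq.moment},
$$
|\psi(t)-M\Psi(t)|\,\leq\,E:=C\sqrt M\log M,\qquad\tfrac18\leq t\leq4 .
$$
The definition of $\sigma$ gives $\Psi(t)\geq t-1$. By \eqref{eq.kappa}, $\Psi(\frac12)\leq1$, whence
$\Psi(\frac14)\leq\frac14$ by convexity of $\kappa$. Finally $0\leq\Psi\leq C$ on $[0,8]$ by \eqref{eq.doubling}.

Consider the continuous function $I(t)=t\psi'(t)-\psi(t)$. Convexity of $\psi$ shows that
$I(\frac18)\leq\psi(\frac14)-2\psi(\frac18)\leq\frac M4+3E$. Convexity of $\psi(t)/t$ and $\E\,Y\leq0$ show that
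$I(3)\geq\psi(3)\geq2M-E$. Let $\beta=C_3L^{-1/4}\log L$, with $C_3$ large enough that $\beta M\geq2E$. For
large $L$, there is thus $t\in[\frac18,3]$ with $I(t)=(1+\beta)M$. At this point,
$$
\psi'(t)\,=\,\frac{\psi(t)+I(t)}t\,\geq\,M+\frac{\beta M-E}t\,\geq\,M+\frac{\beta M}6\,.
$$
Under the law tilted by $\eu^{tY-\psi(t)}$, the variable $Y$ has mean $\psi'(t)$. The expectation of
$\eu^{|Y|/8}$ is at most $\eu^{CM}$, so that the variance is at most $CM^2$. By Chebyshev's inequality, a sum
$\Sigma$ of $k$ independent copies lies within $C\sqrt kM\leq CL^{3/4}$ of $k\psi'(t)$ with tilted probability at
least $\frac12$. Returning to the original law,
$$
\PP\big(\Sigma\geq L+\tfrac16\beta L-CL^{3/4}\big)\,\geq\,\tfrac12\exp\big(-(1+\beta)L-CL^{3/4}\big).
$$
By superadditivity, $S(\fl{L\ell v})$ is at least $\sigma\Sigma$ plus an independent copy of $S(x)$, where
$x=\fl{L\ell v}-k\fl{M\ell v}\in[0,k]^d$. This last term exceeds $-Ck$ with probability at least $\frac12$. As
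$\sigma\geq\sigma(1)$ and $\beta L=C_3L^{3/4}\log L$, the lemma follows.
\end{proof}

It remains to find regular scales. They are selected as records, in the manner of Pliss's lemma.

\begin{lemma}\label{lem.records}
We have $\chi=\limsup_{n\to\infty}\log\sigma(n)/\log n\leq\frac12$. If $0<\alpha<\chi$ and $C_0=2$, the
set of integers $j$ such that $2^j$ is regular has positive upper density.
\end{lemma}

\begin{proof}
Denote the limsup by $\chi'$. It lies in $[0,\frac12]$, as $\sigma(2n)\leq\sqrt2\,\sigma(n)$. If
$\chi'<\alpha<1$, then $\sigma(m)\leq s_1m^\alpha$ for some $s_1$ and all $m\geq1$, and Lemma~\ref{lem.mean}
gives $\chi\leq\alpha$. So $\chi\leq\chi'$. Also $\chi\geq0$, since the weight of the endpoint is an independent
summand of $W_N$.

Now let $0<\alpha<\chi'$ and $f(j)=\log_2\sigma(2^j)-\alpha j$. Call $j$ a record if $f(j)\geq f(i)$ for
$0\leq i\leq j$. In this case $2^j$ is regular with $C_0=2$, because $\sigma$ is nondecreasing. The running
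maximum of $f$ increases only at records, each time by at most $\frac12$, while
$\limsup f(j)/j=\chi'-\alpha>0$. The records thus have positive upper density.

If $\ell$ is regular and large, Lemma~\ref{lem.tail} with a fixed integer $L\geq L_0$ gives
$\PP(S(\fl{L\ell v})\geq\sigma(\ell))\geq c$. Since $\E\,S(\fl{L\ell v})\leq0$,
\begin{equation}\label{eq.var}
\Var(W_{L\ell})\,\geq\,c\,\sigma(\ell)^2 .
\end{equation}
Regularity at $m=1$ gives $\sigma(\ell)\geq c\ell^\alpha$. Hence $\chi\geq\alpha$, and $\chi=\chi'$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm.lil}]
For the upper bound, let $\gamma>1$ and $N_k=\lceil\gamma^k\rceil$. By Lemma~\ref{lem.max} with
$L=\gamma\log\log N_k$ and the Borel--Cantelli lemma, almost surely for all large $k$,
$$
\max_{n\leq N_k}(W_n-an)\,\leq\,b(N_k,\gamma\log\log N_k)+C .
$$
By monotonicity and homogeneity of $b$, and because $b_n\geq\sigma(1)\log\log n\to\infty$, the right-hand side
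is at most $(\gamma+o(1))b_n$ for $N_{k-1}<n\leq N_k$. Let $\gamma\downarrow1$.

For the lower bound, fix $0<\alpha<\chi$, $C_0=2$ and $\varepsilon\in(0,\frac14)$. Among the large integers $j$
such that $2^j$ is regular, select greedily $j_1<j_2<\cdots$ with $j_i\geq j_{i-1}+j_{i-1}^{\varepsilon/2}$. By
Lemma~\ref{lem.records}, at least $cj^{1-\varepsilon/2}$ of them are smaller than $j$, for infinitely many $j$.
Consequently
\begin{equation}\label{eq.diverge}
\sum_ij_i^{-(1-\varepsilon)}\,=\,\infty .
\end{equation}
Set
$$
\ell_i=2^{j_i},\quad L_i=\fl{(1-2\varepsilon)\log j_i},\quad N_i=\sum_{k\leq i}L_k\ell_k,\quad
x_i=\fl{N_iv},\quad x_i'=x_{i-1}+\fl{L_i\ell_iv}.
$$
Then $x_i-x_i'\in\{0,1\}^d$, and
\begin{equation}\label{eq.three}
S(x_i)\,\geq\,S(x_{i-1})+S(x_{i-1},x_i')+S(x_i',x_i).
\end{equation}
The middle terms are independent. By Lemma~\ref{lem.tail}, the $i$-th one is at least $L_i\sigma(\ell_i)$ with
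probability $\eu^{-(1+o(1))L_i}$ or more, and this exceeds $j_i^{-(1-\varepsilon)}$ for large $i$. By
\eqref{eq.diverge}, this happens infinitely often almost surely.

The two other terms are negligible. Indeed $j_i-j_{i-1}\geq cj_i^{\varepsilon/2}$, so that
$N_{i-1}/\ell_i\leq2L_i\,2^{-cj_i^{\varepsilon/2}}$. Lemma~\ref{lem.mean} at the regular scale $\ell_i$, and the
bound $\sigma(\ell_i)\geq c\ell_i^\alpha$, give for large $i$
$$
\frac{\E|S(x_{i-1})|+\E|S(x_i',x_i)|}{\sigma(\ell_i)}\,\leq\,
C\Big(\frac{N_{i-1}}{\ell_i}\Big)^\alpha+C\ell_i^{-\alpha}.
$$
This is summable, so both terms are $o(\sigma(\ell_i))$ almost surely. By \eqref{eq.three}, almost surely
$W_{N_i}-aN_i\geq(1-o(1))L_i\sigma(\ell_i)$ for infinitely many $i$. Finally $N_i\sim L_i\ell_i$ and
$\log\log N_i\sim L_i/(1-2\varepsilon)$, whence
$$
b_{N_i}\,\leq\,\frac{1+o(1)}{1-2\varepsilon}\,b(L_i\ell_i,L_i)\,=\,\frac{1+o(1)}{1-2\varepsilon}\,L_i\sigma(\ell_i).
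$$
The limsup is therefore at least $1-2\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.plane}]
Let $\chi<\alpha<\beta<1$. By Lemma~\ref{lem.records}, $\sigma(m)\leq s(m)=s_1m^\alpha$ for some $s_1$ and all
$m\geq1$. Take a small $t$ with $\Delta(t)\geq t^q$, and let $N=\lceil t^{-q/(1-\beta)}\rceil$ and $x=\fl{Nv}$.
Then $N\Delta(t)\geq N^\beta$ and $tN\geq1$. Let $U$ be the set of sites $0\leq y\leq x$ with
$y^\perp=(t'N,-t'N)$ for some $|t'|<t$. It has at most $CtN^2$ elements.

We first confine the optimal paths to $U$. If $0\leq y\leq x$ and $y\notin U$, then
$$
G(y)+G(x-y)+C\,\geq\,G(y)+G(Nv-y)\,\geq\,\Gamma(Nv+y^\perp)\,\geq\,N\Delta(t)\,\geq\,N^\beta .
$$
For $\theta=1/(4s(N))$, it follows from \eqref{eq.convex}, \eqref{eq.round} and \eqref{eq.kappa} that
$$
g_\theta(y)+g_\theta(x-y)\,\leq\,\tfrac12\big(g_{2\theta}(x)-N^\beta+C\big)\,\leq\,s(N)+C-\tfrac12N^\beta .
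$$
Hence $S(y)+S(y,x)\geq-\frac14N^\beta$ with probability at most $C\exp(-N^{\beta-\alpha}/16s_1)$. There are $O(N^2)$
sites $y$, and $\PP(S(x)<-\frac14N^\beta)\to0$ by Lemma~\ref{lem.mean}. So, for small $t$, all optimal paths from
$0$ to $x$ lie in $U$ with probability at least $\frac12$.

Let $y\in U\setminus\{0\}$, and let $p_y$ be the probability that $y$ lies on an optimal path. Given the other
weights, $W_N=\max(w,\,w'+\varphi(Z_y))$ for some $w\in[-\infty,\infty)$ and $w'\in\R$. Gaussian integration by
parts, and the positive correlation of two nondecreasing functions of $Z_y$, give
$$
\E(Z_yW_N)\,=\,\E\big(\varphi'(Z_y)\,{\bf1}_{\{w'+\varphi(Z_y)\geq w\}}\big)\,\geq\,p_y\,\E\,\varphi'(Z_y)\,=\,c\,p_y .
$$
Since $\sum_yp_y\geq|x|/2$, the inequalities of Bessel and Cauchy--Schwarz yield
$$
\Var(W_N)\,\geq\,c\sum_yp_y^2\,\geq\,\frac{cN^2}{\#U}\,\geq\,\frac ct\,\geq\,cN^{(1-\beta)/q}.
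$$
Thus $2\chi\geq(1-\beta)/q$. Letting $\beta\downarrow\chi$ gives $\chi\geq1/(2q+1)$, and Theorem~\ref{thm.lil} applies.

For the last assertion, write $f(t)=g(t,1-t)$ and $f^*(\zeta)=\max_{0\leq t\leq1}(f(t)-\zeta t)$. J.~Martin
\cite{M04} proved that $g(1,t)=\E X_0+2\sqrt{t\,\Var(X_0)}+o(\sqrt t)$ as $t\downarrow0$. So $f$ has infinite slope
at both ends, and all maximizers lie in $(0,1)$. The convex function $f^*$ has a second order expansion at almost
every $\zeta$. At such a point the maximizer $t_\zeta$ is unique, and
$f^*(\zeta+\epsilon)\leq f^*(\zeta)-t_\zeta\epsilon+A\epsilon^2$ for some $A>0$ and all small $|\epsilon|$. Therefore
$$
f(t_\zeta+t)\,\leq\,f^*(\zeta+\epsilon)+(\zeta+\epsilon)(t_\zeta+t)\,\leq\,f(t_\zeta)+\zeta t+\epsilon t+A\epsilon^2 .
$$
The choice $\epsilon=-t/(2A)$ shows that $\Delta(t)\geq t^2/(2A)$ for small $t$, and the first part applies with any
$q>2$.
\end{proof}

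\begin{proof}[Proof of Theorem \ref{thm.md}]
For $\ell=1/J(\varepsilon)$ we have $\sigma(\ell)=\varepsilon\ell$, so that
$\log\sigma(\ell)/\log\ell=1-\log\varepsilon/\log J(\varepsilon)$. Part (i) follows from Lemma~\ref{lem.records}.

Under the assumption of (ii), let $m=1/J(\varepsilon)$ and $\ell=1/J(t\varepsilon)$ with $t,\varepsilon\in(0,1]$. Then
$m/\ell\leq Ct^\eta$, and
$$
\frac{\sigma(m)}{\sigma(\ell)}\,=\,\frac m{t\ell}\,\leq\,C\Big(\frac m\ell\Big)^{1-1/\eta}.
$$
As $\sigma$ is nondecreasing, all large scales are regular, with $\alpha=1-1/\eta$ and a common $C_0$. The bounds on
the variance are then given by Lemma~\ref{lem.mean} and \eqref{eq.var}.

If $\ell=1/J(\varepsilon)$ and $L=NJ(\varepsilon)$, then $N=L\ell$ and $N\varepsilon=L\sigma(\ell)$. The lower bound on the
tail is thus Lemma~\ref{lem.tail}. For the upper bound, Markov's inequality and \eqref{eq.round} give
$$
\PP\big(W_N\geq(a+\varepsilon)N\big)\,\leq\,\eu^{C\theta-N(\theta\varepsilon-\lambda(\theta))}.
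$$
When $\varepsilon\leq1$, the supremum defining $J(\varepsilon)$ may be restricted to the bounded set
$\{\theta\,;\ \kappa(\theta)\leq1\}$, and the conclusion follows.
\end{proof}

\end{document}
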